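\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\calclayout

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mt}[thm]{Main Theorem}
\newtheorem{ml}[thm]{Main Lemma}
\newtheorem{mpr}[thm]{Main Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof of the Very Flat Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Very flat modules over a commutative ring $R$ are the direct summands
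of modules filtered by the localizations $R[r^{-1}]$.
 Positselski and Sl\'avik proved that an $R$-flat finitely presented
module over a finitely presented commutative $R$-algebra is very flat
over $R$, and that finitely many elements~$r$ suffice.
 We give a short proof of their theorem, using only the Hilbert basis
theorem and elementary properties of the functor $\Ext$.
 The same argument shows that, over any commutative ring, a flat module
$F$ is very flat whenever $F/rF$ and $F[r^{-1}]$ are very flat over
the respective rings.
 This answers a question of Positselski and Sl\'avik and removes
the Noetherian hypothesis from their descent theorem for very flatness.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\medskip

\subsection{{}}
 The ring of functions on an affine open subscheme of $\Spec R$ is
a flat $R$-module, but it is seldom projective.
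 For constructions involving tensor products, flatness is all one needs.
 For constructions involving $\Hom$, one has to know which $\Ext$ groups
vanish, and flatness alone says little about that.
 Very flat modules form a class that contains these rings of functions
and is still homologically close to the projective modules.

\subsection{{}} \label{definitions}
 All rings and algebras below are commutative and unital; the zero ring
is allowed.
 Fix a ring $R$ and a subset $\br\subset R$.
 We call an $R$-module $C$ \emph{$\br$-contraadjusted} when
$$
 \Ext^1_R(R[r^{-1}],C)=0 \qquad\text{for all $r\in\br$},
$$
and an $R$-module $F$ \emph{$\br$-very flat} when $\Ext^1_R(F,C)=0$ for
all such~$C$.
 For $\br=\{r\}$ we write ``$r$-contraadjusted''.
 A module is \emph{very flat} if it is $\br$-very flat for $\br=R$, and
\emph{finitely very flat} if it is $\br$-very flat for some
finite~$\br$.
 The latter property implies the former.
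 Over an $R$-algebra, the terms ``$\br$-contraadjusted'' and
``$\br$-very flat'' refer to the image of~$\br$.

 These notions come from~\cite[Section~1.1]{Pcosh}
and~\cite[Section~1.3]{PS}; see also~\cite{ST}.
 The $\br$-very flat modules are exactly the direct summands of
transfinite extensions of copies of $R$ and of $R[r^{-1}]$, $r\in\br$
(see~\cite{ET} and~\cite[Corollary~6.14]{GT}).
 We will not need this description.

\subsection{{}}
 The \emph{Very Flat Conjecture} of Positselski~\cite{Pcosh} asserted
that a flat algebra of finite type over a Noetherian ring is a very flat
module.
 It arose in the theory of contraherent cosheaves, where inverse images
are defined in terms of $\Hom$.
 Positselski and Sl\'avik~\cite{PS} proved it for finitely presented
algebras and modules over an arbitrary ring.
 To our knowledge no other proof has appeared; the later
papers~\cite{Pphil,Pind} quote the theorem from~\cite{PS}.

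 The argument in~\cite{PS} has two parts.
 Generic freeness and Noetherian induction reduce the theorem to a
lemma recovering the very flatness of $F$ from that of $F/rF$ and
$F[r^{-1}]$.
 Most of the work goes into this lemma, which is deduced from
a structure theory of contraadjusted modules.
 Over general rings, the deduction uses contramodules, derived completion
at several elements, two mutually defined classes of ``obtainable''
modules, and an induction involving the $2^m$ products of $m$~given
elements~\cite[Sections~3, 4, 6, and~8]{PS}.
 A second version, for Noetherian rings or rings with bounded torsion,
also uses cotorsion theories in categories of
contramodules~\cite[Sections~5 and~7]{PS}.
 The same methods are applied to multiplicative subsets in~\cite{PS2}.

\subsection{{}}
 We replace this structure theory by two observations about the module
$E=\Ext^1_R(F,C)$.
 The hypothesis on $F/rF$ gives $E=rE$, and the hypothesis on
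$F[r^{-1}]$ gives $\Hom_R(R[r^{-1}],E)=0$.
 Together they force $E=0$.
 Each takes a few lines, and neither is affected by $r$-torsion in~$R$.
 The whole proof of the theorem is in Sections~\ref{reduction-secn}
and~\ref{lemma-secn}, which include a proof of generic freeness.

\subsection{{}}
 Several ingredients are not new.
 The reduction in Section~\ref{reduction-secn} is a rearrangement
of~\cite[Section~2]{PS}, and the idea of testing $F$ modulo~$r$ and
after inverting~$r$ is due to that paper.
 Our condition on $\Ext^2$ plays the role of their $2$-obtainability.
 The vanishing of $E$ from the two properties above is the usual proof
of Nakayama's lemma for contramodules, or derived complete modules
(cf.~\cite{Pcta} and~\cite[Tag~091N]{SP}).
 The sequence $0\to rC\to C\to C/rC\to0$ is used in a similar way, for
a pair of zero-divisors, in~\cite[Lemma~4.9]{HPS}.
 Our contribution is Main Proposition~\ref{main-prop}, in which these
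devices are applied directly to~$E$.
 Numbered references to~\cite{PS} and~\cite{HPS} follow the arXiv
versions.

\Section{Outline of the Arguments}

\subsection{Main theorem}
 We prove the strongest form of the theorem,
\cite[Main Theorem~1.5]{PS}.
 It contains~\cite[Main Theorems~1.1--1.3]{PS}; the statement about
algebras is the case $F=S$.

\begin{mt} \label{main-theorem}
 Suppose that $S$ is a finitely presented algebra over a ring $R$.
 Every finitely presented $S$-module $F$ that is flat over $R$ is
finitely very flat, and hence very flat, over~$R$.
\end{mt}

\subsection{Main lemma}
 In Section~\ref{reduction-secn} we cut $\Spec R$ into finitely many
locally closed pieces over which $F$ is free.
 The following lemma adds these pieces one at a time.

\begin{ml} \label{main-lemma}
 Let $F$ be a flat module over a ring $R$, let $r\in R$, and let\/
$\bs\subset R$.
 If $F/rF$ is\/ $\bs$-very flat over $R/rR$ and $F[r^{-1}]$ is
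projective over $R[r^{-1}]$, then $F$ is $(\bs\cup\{r\})$-very flat
over~$R$.
\end{ml}

\subsection{Main proposition}
 The lemma follows by a change of rings from a criterion that does not
mention flatness.
 Write ${}_rC$ for the kernel of multiplication by~$r$ on~$C$.

\begin{mpr} \label{main-prop}
 Let $R$ be a ring, $r\in R$ an element, $F$ an $R$-module, and
$C$ an $r$-contraadjusted $R$-module.
 Put $D=\Hom_R(R[r^{-1}],C)$.
 If
$$
 \Ext^1_R(F,C/rC)=0,\qquad \Ext^2_R(F,{}_rC)=0,\qquad
 \Ext^1_R(F,D)=0,
$$
then\/ $\Ext^1_R(F,C)=0$.
\end{mpr}

 Both statements are proved in Section~\ref{lemma-secn}.

\subsection{Two further results}
 The next two theorems come from the same criterion and are not needed
for Main Theorem~\ref{main-theorem}.
 Each has two readings, with and without the word ``finitely''.

\begin{thm} \label{gluing-theorem}
 For any ring $R$ and any $r\in R$, a flat $R$-module $F$ is (finitely)
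very flat if and only if $F/rF$ is (finitely) very flat over $R/rR$ and
$F[r^{-1}]$ is (finitely) very flat over $R[r^{-1}]$.
\end{thm}

\begin{thm} \label{descent-theorem}
 Let $S$ be a finitely presented algebra over a ring $R$, with\/
$\Spec S\to\Spec R$ surjective.
 A flat $R$-module $F$ is (finitely) very flat if and only if
$S\ot_RF$ is (finitely) very flat over~$S$.
\end{thm}

 The finite versions are~\cite[Main Lemma~1.6 and Theorem~1.12]{PS}.
 The other version of Theorem~\ref{gluing-theorem} was obtained
in~\cite{PS} under restrictions on the $r$-torsion of $R$, and
the general case was left open in~\cite[Section~1.4]{PS}.
 The other version of Theorem~\ref{descent-theorem} was obtained for
Noetherian~$R$ in~\cite[Theorem~1.11]{PS}.

\Section{Main Lemma Implies Main Theorem} \label{reduction-secn}

 We begin with a form of Grothendieck's generic freeness
lemma~\cite[Lemme~6.9.2]{EGA}.
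 The proof by leading coefficients is standard
(cf.~\cite[Section~10.1]{Kem}).
 The element~$a$ is allowed to be nilpotent, so $A$ need not be a domain.

\begin{lem} \label{generic-freeness}
 Let $A$ be a nonzero Noetherian ring and $M$ a finitely generated
module over $B=A[x_1,\dotsc,x_m]$.
 Then $M[a^{-1}]$ is free over $A[a^{-1}]$ for some nonzero $a\in A$.
\end{lem}

\begin{proof}
 Write $M=L/N$, where $L$ is a free $B$-module with a finite
basis~$(e_j)$.
 Order the monomials $x^\alpha e_j$ by total degree, breaking ties
lexicographically in $(\alpha,j)$.
 Each monomial has finitely many predecessors, and multiplication
by~$x_i$ preserves the order.
 For a monomial~$\mu$, let $I_\mu\subset A$ be the ideal of all~$c$ such
that $c\mu$ is congruent modulo $N$ to an $A$-linear combination of
smaller monomials.
 Adjoining the monomials in order, we get an exhaustive increasing
filtration of the $A$-module $M$ with successive quotients~$A/I_\mu$.

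 Since $I_\mu\subset I_{x_i\mu}$, the sum $\bigoplus_\mu I_\mu\mu$ is
a $B$-submodule of $L$.
 By the Hilbert basis theorem, it is generated by its summands with
$\mu$ in a finite set~$T$.
 So every $I_\nu$ is the sum of the ideals $I_\mu$ with $\mu\in T$
dividing~$\nu$.

 Choose a nonzero $a\in A$ lying in as many of the ideals $I_\mu$,
$\mu\in T$, as possible.
 If $\mu\in T$ and $a\notin I_\mu$, then $aI_\mu=0$, because a nonzero
element of $aI_\mu$ would lie in more of these ideals than $a$~does.
 Hence $I_\mu[a^{-1}]$ is the zero or the unit ideal for all $\mu\in T$,
and therefore for all~$\mu$.
 The localized filtration of $M[a^{-1}]$ has free quotients, so
$M[a^{-1}]$ is free.
\end{proof}

 Given elements $r_1,\dotsc,r_n$ of a ring $R$, put
$$
 R_k=\bigl(R/(r_1,\dotsc,r_{k-1})\bigr)[r_k^{-1}],\qquad 1\le k\le n.
$$
 We say that the sequence $r_1,\dotsc,r_n$ \emph{stratifies}
an $R$-module $F$ if it generates the unit ideal and $R_k\ot_RF$ is
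free over $R_k$ for every~$k$.

\begin{lem} \label{stratification}
 A finitely presented module $F$ over a finitely presented $R$-algebra
is stratified by some finite sequence in~$R$.
\end{lem}

\begin{proof}
 The module $F$ is the cokernel of a finite matrix over a polynomial
ring $R[x_1,\dotsc,x_m]$.
 The coefficients of its entries generate a Noetherian subring
$A\subset R$.
 If $M$ is the cokernel of the same matrix over $A[x_1,\dotsc,x_m]$,
then $F\simeq R\ot_AM$.

 Suppose that $r_1,\dotsc,r_{k-1}\in A$ have been chosen and generate
a proper ideal $I\subset A$.
 Lemma~\ref{generic-freeness} gives $r_k\in A\setminus I$ such that
$(M/IM)[r_k^{-1}]$ is free over $(A/I)[r_k^{-1}]$.
 Extending scalars to $R_k$, we see that $R_k\ot_RF$ is free.
 The ideals $I$ increase strictly, so they reach the unit ideal after
finitely many steps.
\end{proof}

\begin{prop} \label{stratified-very-flat}
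 A flat $R$-module $F$ stratified by $r_1,\dotsc,r_n$ is
$\{r_1,\dotsc,r_n\}$-very flat.
\end{prop}

\begin{proof}
 We use induction on~$n$.
 If $n=0$, then $R=0$.
 If $n\ge1$, the flat $R/r_1R$-module $F/r_1F$ is stratified by
the images of $r_2,\dotsc,r_n$, so it is
$\{r_2,\dotsc,r_n\}$-very flat.
 Since $F[r_1^{-1}]$ is free over $R[r_1^{-1}]$,
Main Lemma~\ref{main-lemma} applies.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main-theorem}]
 Combine Lemma~\ref{stratification} with
Proposition~\ref{stratified-very-flat}.
\end{proof}

\Section{Proof of the Main Lemma} \label{lemma-secn}

 The following facts are well known
(cf.~\cite[Sections~1.1--1.2]{Pcosh} and~\cite[Lemma~4.1]{PS}).

\begin{lem} \label{basic}
 Let $R$ be a ring and\/ $\br\subset R$ a subset. \par
\textup{(a)} For a flat $R$-module $F$, an $R$-algebra $R'$, and
an $R'$-module $N$, one has\/
$\Ext^i_R(F,N)\simeq\Ext^i_{R'}(R'\ot_RF,N)$ for all~$i$.
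 In particular, $N$ is\/ $\br$-contraadjusted over $R$ if and only if it
is so over~$R'$. \par
\textup{(b)} Products and quotients of\/ $\br$-contraadjusted modules
are\/ $\br$-contraadjusted. \par
\textup{(c)} If $F$ is\/ $\br$-very flat, then\/ $\Ext^2_R(F,N)=0$ for
every $R$-module~$N$.
\end{lem}

\begin{proof}
 (a)~By flatness, $R'\ot_R{-}$ takes a free resolution of $F$ to a free
resolution of $R'\ot_RF$.
 For the second assertion, take $F=R[r^{-1}]$.

 (b)~The module $R[r^{-1}]$ has the two-term free resolution
$R[z]\xrightarrow{\,1-rz\,}R[z]$.
 So $\Ext^1_R(R[r^{-1}],{-})$ is right exact.
 It also commutes with products.

 (c)~Embed $N$ in an injective module~$J$.
 By~(b), $J/N$ is $\br$-contraadjusted, so
$\Ext^2_R(F,N)\simeq\Ext^1_R(F,J/N)=0$.
\end{proof}

\begin{proof}[Proof of Main Proposition~\ref{main-prop}]
 Put $E=\Ext^1_R(F,C)$ and $H=\Hom_R(R[r^{-1}],{-})$.

\smallskip
 \emph{Step 1: $E=rE$.}
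 The sequences $0\to{}_rC\to C\xrightarrow{r}rC\to0$ and
$0\to rC\to C\to C/rC\to0$ give exact sequences
\begin{gather*}
 E\rarrow\Ext^1_R(F,rC)\rarrow\Ext^2_R(F,{}_rC)=0, \\
 \Ext^1_R(F,rC)\rarrow E\rarrow\Ext^1_R(F,C/rC)=0.
\end{gather*}
 The composition $E\to\Ext^1_R(F,rC)\to E$ is therefore surjective, and
it is the multiplication by~$r$.

\smallskip
 \emph{Step 2: $H(E)=0$.}
 Write $F=P/Q$ with $P$ free, and consider the exact sequence
$$
 \Hom_R(P,C)\overset{u}\rarrow\Hom_R(Q,C)\overset{v}\rarrow E\rarrow0.
$$
 The kernel of~$v$ is a quotient of $\Hom_R(P,C)$, which is a product of
copies of~$C$.
 So $\Ext^1_R(R[r^{-1}],\ker v)=0$ by Lemma~\ref{basic}(b), and $H(v)$
is surjective.
 The natural isomorphism $H(\Hom_R({-},C))\simeq\Hom_R({-},D)$
identifies $H(u)$ with the restriction map
$\Hom_R(P,D)\to\Hom_R(Q,D)$.
 Its cokernel is $\Ext^1_R(F,D)=0$, so $H(u)$ is surjective as well.
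 Thus the zero map $H(v)H(u)$ is onto $H(E)$.

\smallskip
 \emph{Step 3: $E=0$.}
 Let $e_0\in E$.
 By Step~1, we can choose $e_1,e_2,\dotsc\in E$ with $e_n=re_{n+1}$ for
all $n\ge0$.
 The rule $r^{-n}\mapsto e_n$ defines a homomorphism $R[r^{-1}]\to E$.
 It vanishes by Step~2, so $e_0=0$.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main-lemma}]
 Let $C$ be $(\bs\cup\{r\})$-contraadjusted.
 The modules $C/rC$ and ${}_rC$ are $R/rR$-modules, and $D$ is
an $R[r^{-1}]$-module.
 By Lemma~\ref{basic}(a), the three groups in
Main Proposition~\ref{main-prop} are
$$
 \Ext^1_{R/rR}(F/rF,\,C/rC),\quad
 \Ext^2_{R/rR}(F/rF,\,{}_rC),\quad
 \Ext^1_{R[r^{-1}]}(F[r^{-1}],D).
$$
 The first vanishes because $C/rC$ is $\bs$-contraadjusted over $R/rR$,
by Lemma~\ref{basic}(a,b).
 The second vanishes by Lemma~\ref{basic}(c) for the ring $R/rR$.
 The third vanishes because $F[r^{-1}]$ is projective.
 Hence $\Ext^1_R(F,C)=0$.
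\end{proof}

 Main Theorem~\ref{main-theorem} is now proved.

\Section{Examples and Applications}

 The theorem yields the statement about morphisms that gives~\cite{PS}
its title.

\begin{cor}[{\cite[Corollaries~9.1--9.2]{PS}}] \label{morphisms}
 If $S$ is a flat finitely presented $R$-algebra, then $S[s^{-1}]$ is
finitely very flat over $R$ for every $s\in S$.
\end{cor}

\begin{proof}
 The $R$-algebra $S[s^{-1}]=S[z]/(1-sz)$ is again flat and finitely
presented.
\end{proof}

 When a stratifying sequence is known,
Proposition~\ref{stratified-very-flat} tells us which elements
of $R$ suffice.

\begin{ex}
 Let $f=c_0+c_1x+\dotsb+c_dx^d\in R[x]$ and $F=R[x][f^{-1}]$.
 Consider the sequence $c_d,\dotsc,c_0,1$.
 Over the ring $R_k$ with $k\le d+1$, the polynomial $f$ has degree
$e=d+1-k$ and an invertible leading coefficient.
 So $R_k\ot_RF$ has the basis $x^if^j$ ($0\le i<e$, \ $j\in\mathbb Z$)
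if $e>0$, and equals $R_k[x]$ if $e=0$.
 Over $R_{d+2}$ one has $f=0$, so $R_{d+2}\ot_RF=0$.
 Thus the sequence stratifies~$F$.
 As every module is $1$-contraadjusted, $F$ is
$\{c_0,\dotsc,c_d\}$-very flat.
\end{ex}

\begin{lem} \label{base-change}
 If $F$ is a flat and (finitely) very flat $R$-module, then
$R'\ot_RF$ is (finitely) very flat over any $R$-algebra~$R'$.
\end{lem}

\begin{proof}
 If $F$ is $\br$-very flat, then so is the $R'$-module $R'\ot_RF$, by
Lemma~\ref{basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing-theorem}]
 Necessity follows from Lemma~\ref{base-change}.
 For sufficiency, note that every element of $R/rR$ or $R[r^{-1}]$ comes
from $R$, up to a unit factor.
 So there are subsets $\bs,\bt\subset R$, finite in the finite version,
such that $F/rF$ is $\bs$-very flat over $R/rR$ and $F[r^{-1}]$ is
$\bt$-very flat over $R[r^{-1}]$.
 We show that $F$ is $\br$-very flat for
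$$
 \br=\{r\}\cup\bs\cup\{rt\mid t\in\bt\}.
$$

 Let $C$ be $\br$-contraadjusted.
 Of the three groups in the proof of Main Lemma~\ref{main-lemma},
the first two vanish as before.
 For the third, it suffices to check that $D=\Hom_R(R[r^{-1}],C)$ is
$t$-contraadjusted for $t\in\bt$ (cf.~\cite[Lemma~8.6]{PS}).
 Write $R[t^{-1}]=P/Q$ with $P$ free.
 Then $R[(rt)^{-1}]=P[r^{-1}]/Q[r^{-1}]$, and $C$ is
$rt$-contraadjusted, so the map
$$
 \Hom_R(P[r^{-1}],C)\rarrow\Hom_R(Q[r^{-1}],C)
$$
is surjective.
 By adjunction, this is the map $\Hom_R(P,D)\to\Hom_R(Q,D)$, whose
cokernel is $\Ext^1_R(R[t^{-1}],D)$.
 Main Proposition~\ref{main-prop} now gives $\Ext^1_R(F,C)=0$.
\end{proof}

\Section{Surjective Descent}

 As in~\cite[Section~10]{PS}, we first treat algebras that are free as
modules and then pass to the general case by stratification.

\begin{lem} \label{free-descent}
 Let $S$ be a finitely presented $R$-algebra that is a nonzero free
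$R$-module, and let $F$ be an $R$-module.
 If $S\ot_RF$ is (finitely) very flat over $S$, then $F$ is (finitely)
very flat over~$R$.
\end{lem}

\begin{proof}
 Suppose that $S\ot_RF$ is $\bs$-very flat for a subset $\bs\subset S$.
 By Corollary~\ref{morphisms}, there is a subset $\br\subset R$, finite
if $\bs$ is, such that all the $R$-modules $S[s^{-1}]$, $s\in\bs$, are
$\br$-very flat.
 Let $C$ be an $\br$-contraadjusted $R$-module.
 Free $S$-modules are free over $R$, so
$$
 \Ext^1_S(N,\Hom_R(S,C))\simeq\Ext^1_R(N,C)
$$
for every $S$-module~$N$.
 Taking $N=S[s^{-1}]$, we see that $\Hom_R(S,C)$ is
$\bs$-contraadjusted over~$S$.
 Taking $N=S\ot_RF$, we then get $\Ext^1_R(S\ot_RF,C)=0$.
 Finally, $F$ is a direct summand of the $R$-module $S\ot_RF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent-theorem}]
 Necessity follows from Lemma~\ref{base-change}.
 For sufficiency, use Lemma~\ref{stratification} to choose a sequence
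$r_1,\dotsc,r_n$ stratifying the $R$-module~$S$.
 Each $S_k=R_k\ot_RS$ is a finitely presented $R_k$-algebra and a free
$R_k$-module.
 A prime of $S$ lying over a point of $\Spec R_k\subset\Spec R$ defines
a prime of $S_k$, so $S_k\ne0$ whenever $R_k\ne0$.
 The module $S_k\ot_RF$ is (finitely) very flat over $S_k$ by
Lemma~\ref{base-change}.
 Hence $R_k\ot_RF$ is (finitely) very flat over $R_k$, by
Lemma~\ref{free-descent} if $R_k\ne0$ and trivially otherwise.

 Put $I_k=(r_1,\dotsc,r_k)\subset R$.
 We claim that $F/I_kF$ is (finitely) very flat over $R/I_k$ for
all~$k$.
 For $k=n$ this module is zero.
 Theorem~\ref{gluing-theorem}, applied to the ring $R/I_{k-1}$ and
the element~$r_k$, takes us from $k$ to $k-1$.
 The case $k=0$ is the theorem.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{ET}
 P.~C.~Eklof, J.~Trlifaj.
 How to make Ext vanish.
\textit{Bull.\ London Math.\ Soc.}\ \textbf{33} (2001), 41--51.

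\bibitem{GT}
 R.~G\"obel, J.~Trlifaj.
\textit{Approximations and endomorphism algebras of modules}.
 Second edition, De Gruyter, 2012.

\bibitem{EGA}
 A.~Grothendieck.
 \'El\'ements de g\'eom\'etrie alg\'ebrique IV, Seconde partie.
\textit{Publ.\ Math.\ IH\'ES} \textbf{24} (1965), 5--231.

\bibitem{HPS}
 M.~Hrbek, L.~Positselski, A.~Sl\'avik.
 Countably generated flat modules are quite flat.
\textit{J.\ Commut.\ Algebra} \textbf{14} (2022), 37--54.
 arXiv:1907.00356.

\bibitem{Kem}
 G.~Kemper.
\textit{A course in commutative algebra}.
 Graduate Texts in Mathematics 256, Springer, 2011.

\bibitem{Pcosh}
 L.~Positselski.
 Contraherent cosheaves on schemes.
 arXiv:1209.2995.

\bibitem{Pcta}
 L.~Positselski.
 Contraadjusted modules, contramodules, and reduced cotorsion modules.
\textit{Moscow Math.\ J.}\ \textbf{17} (2017), 385--455.

\bibitem{Pphil}
 L.~Positselski.
 Philosophy of contraherent cosheaves.
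 arXiv:2311.14179.

\bibitem{Pind}
 L.~Positselski.
 Flat and very flat pro-quasi-coherent pro-sheaves on ind-schemes.
 arXiv:2611.20774.

\bibitem{PS}
 L.~Positselski, A.~Sl\'avik.
 Flat morphisms of finite presentation are very flat.
\textit{Ann.\ Mat.\ Pura Appl.}\ \textbf{199} (2020), 875--924.
 arXiv:1708.00846.

\bibitem{PS2}
 L.~Positselski, A.~Sl\'avik.
 On strongly flat and weakly cotorsion modules.
\textit{Math.\ Z.}\ \textbf{291} (2019), 831--875.
 arXiv:1708.06833.

\bibitem{ST}
 A.~Sl\'avik, J.~Trlifaj.
 Very flat, locally very flat, and contraadjusted modules.
\textit{J.\ Pure Appl.\ Algebra} \textbf{220} (2016), 3910--3926.
 arXiv:1601.00783.

\bibitem{SP}
 The Stacks Project Authors.
\textit{The Stacks project}.
 \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
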